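\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\ql}{\underline{q}}
\newcommand{\ts}{\theta_{\ast}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Short Proof of Consistency and Local Asymptotic Normality for Regime-Switching Models with Covariate-Dependent Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent This paper gives a short proof of the consistency and local asymptotic normality theorems of Pouzo, Psaradakis and Sola for possibly misspecified Markov regime-switching models with covariate-dependent transition probabilities. We show that the log-likelihood differs from a stationary ergodic sum by a term that stays bounded, together with its first two derivatives, as the sample grows. All three bounds come from one elementary identity for a product of two likelihoods. The argument uses fewer assumptions than the original and gives almost sure conclusions.
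\end{abstract}

\section{Introduction}

Since \citet{hamilton}, changes in the behavior of economic time series have commonly been modeled by letting an unobserved Markov chain select the parameters. In many applications, such as \citet{filardo}, the chance of a switch is also allowed to respond to observed variables. The usual logistic and probit specifications then produce transition probabilities that come arbitrarily close to zero, which puts these models outside the classical theory of hidden Markov chains.

\citet{pps}, henceforth PPS, developed a likelihood theory for this setting that allows for autoregressive dynamics and misspecification. Their main results are consistency of the maximum likelihood (ML) estimator for the pseudo-true parameter set (their Theorem~1) and a local asymptotic normality (LAN) expansion (their Theorem~3). From these they derive an asymptotic linear representation of the estimator (their Theorem~4).\footnote{Numbering refers to arXiv:1612.04932. We do not use or reprove their auxiliary mixing result (Theorem~2), and we do not treat their results on covariance estimation and studentized estimators.}

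The contribution of this paper is a simpler proof of these three results, which keep their numbers here. The first two are proved in full, under weaker assumptions and with stronger conclusions. The third requires two nondegeneracy conditions that PPS do not list; we state them and show by example that neither can be dropped. Beyond calculus and basic probability, we use only the ergodic theorem and, to construct the stationary law of the data, Harris' theorem.

In earlier work, the main effort goes into approximating the log-likelihood, the score and the Hessian by stationary sums, a strategy due to \citet{baum}. There are two established ways of doing this. The first proves that the regimes mix conditionally on the data, writes the score and the Hessian as sums of conditional means and covariances, and estimates these sums piece by piece. It is followed by \citet{brr}, \citet{dmr} and \citet{ks}, and, with covariate-dependent transitions, by PPS and \citet{liliu}. In PPS it involves forward and backward mixing bounds and an eight-term decomposition for the score, while for the Hessian the reader is referred to the analogous calculations in \citet{brr}. The second way proves stability of the filtering recursion and then of the recursions for its derivatives; see \citet{legland}, \citet{tadic} and \citet{krabbe}. More recently, in the setting of switching diffusions, \citet{cheng} passes from stability of the filter to stability of its first two derivatives by central differences. That shortcut uses a bound on third derivatives, which need not exist under the assumptions of PPS.

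Our proof uses none of these tools. The effect of one additional past observation on a predictive density is a ratio $N/N'$, where $N$ and $N'$ are each a product of two likelihoods. We multiply out both products and observe that they consist of the same nonnegative terms, apart from terms that make up an exponentially small fraction of the total. Differentiating a term changes its size by a factor that grows only polynomially with the length of the window. The score and the Hessian therefore inherit the bound in a few lines (Theorem~\ref{thm:key}).

The device of taking two copies of the hidden chain and splitting their joint kernel is not new. It was used for filter stability by \citet{kv} and \citet{dfmp}, and for consistency in misspecified hidden Markov models by \citet{dm}; the underlying exchange of paths recalls \citet{km}. Part~(i) of Theorem~\ref{thm:key} is a finite-state version of that argument. What we have not seen elsewhere is the observation that the same splitting can be differentiated, which removes the need for a separate analysis of the score and the Hessian. The concluding steps are the classical ones: the compactness argument of \citet{wald} and Taylor's formula.

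Section~\ref{sec:model} sets out the model and the estimator. Section~\ref{sec:cons} states the consistency theorem and the bound on which everything rests. Section~\ref{sec:lan} treats the LAN expansion and the linear representation. All proofs are in the Appendix.

As for notation, $X_m^n=(X_m,\ldots,X_n)$; $\nabla=\nabla^1$ and $\nabla^2$ are the gradient and the Hessian in $\theta$; $\|\cdot\|$ is the Euclidean norm of a vector or matrix; $B(\delta,\theta)$ is the open ball in the parameter set with radius $\delta$ and center $\theta$; $\one$ is a column of ones; and $\otimes$ is the Kronecker product. The letter $C$ stands for a finite constant that may change from line to line.

\section{Model and Estimation}\label{sec:model}

\subsection{Statistical Model}

The observations $X_t$ take values in $\mathbb{X}\subseteq\mathbb{R}^h$ and the hidden regimes $S_t$ in a finite set $\mathbb{S}$. The pair $(X_t,S_t)$ is a Markov chain that moves in two stages:
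\[
S_t\sim Q_\ast(X_{t-1},S_{t-1},\cdot),\qquad\text{then}\qquad X_t\sim P_\ast(X_{t-1},S_t,\cdot).
\]
The fitted model has the same form, with kernels $(Q_\theta,P_\theta)$ indexed by $\theta\in\Theta\subseteq\mathbb{R}^q$, and need not contain $(Q_\ast,P_\ast)$. The kernels $P_\ast$ and $P_\theta$ have densities $p_\ast$ and $p_\theta$ with respect to a common $\sigma$-finite measure.

\begin{assumption}\label{a:q}
There is a measurable $\ql:\mathbb{X}\to(0,1]$ such that $Q_\ast(x,s,s')\ge\ql(x)$ and $Q_\theta(x,s,s')\ge\ql(x)$ for all $x,s,s',\theta$.
\end{assumption}

\begin{assumption}\label{a:drift}
There are constants $\lambda,\gamma\in(0,1)$, $b>0$ and $R>2b/(1-\gamma)$, a measurable $\U:\mathbb{X}\to[1,\infty)$ and a probability measure $\varpi$ such that $A=\{\U\le R\}$ satisfies $\varpi(A)>0$ and, for all $(x,s)$,
\[
\int\U(x')P_\ast(x,s,dx')\le\gamma\U(x)+b1_A(x),\qquad P_\ast(x,s,\cdot)\ge\lambda1_A(x)\varpi(\cdot).
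\]
\end{assumption}

These are Assumptions 1 and 2 of PPS without their topological requirements. The influence of the remote past will be measured by
\[
w_{m,n}=\prod_{t=m+1}^{n-1}\bigl(1-\varepsilon(X_t)\bigr)\in(0,1),\qquad m\le n-2,\qquad\text{where }\varepsilon(x)=\ql(x)^2/2.
\]

\begin{lemma}\label{lem:erg}
Under Assumptions \ref{a:q} and \ref{a:drift}, the chain $(X_t,S_t)$ has a unique invariant law $\nu$. Its stationary version is ergodic and satisfies $E[w_{m,n}]\le C\rho^{n-m}$ for some $\rho\in(0,1)$.
\end{lemma}

\begin{proof}
In Appendix \ref{app:erg}.
\end{proof}

From now on the chain is stationary and indexed by $\mathbb{Z}$. Expectations, $L^r$ norms and almost sure (a.s.) statements refer to its law.

\subsection{Parameter Estimation}

Define the $\theta$-dependent matrices
\[
Q_t=\bigl(Q_\theta(X_{t-1},s,s')\bigr)_{s,s'\in\mathbb{S}},\qquad D_t=\operatorname{diag}\bigl(p_\theta(X_{t-1},s,X_t)\bigr)_{s\in\mathbb{S}},
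\]
and let $\nu_m$ be the row vector $\nu(\cdot\mid X_m)$. When the model is started from $\nu$ at date $m$, the density of $X_{m+1}^n$ given $X_m$ is
\[
L_{m,n}(\theta)=\nu_mQ_{m+1}D_{m+1}\cdots Q_nD_n\one,\qquad L_{m,m}=1,
\]
and the log-density of $X_n$ given $X_m^{n-1}$ is $f_{m,n}=\log(L_{m,n}/L_{m,n-1})$. The criterion function is
\[
\ell_T(\theta)=T^{-1}\sum_{t=1}^Tf_{0,t}(\theta).
\]
As in PPS, it is taken to be real-valued. That is, almost surely, $D_t\ne0$ for every $\theta\in\Theta$, so that every $L_{m,n}$ is positive. An ML estimator is any $\hat\theta_T$ satisfying
\begin{equation}\label{mle}
\ell_T(\hat\theta_T)\ge\sup_{\theta\in\Theta}\ell_T(\theta)-\eta_T,
\end{equation}
where $0\le\eta_T\to0$.

\section{Consistency}\label{sec:cons}

Following PPS, define the log-density given the infinite past by $f_t(\theta)=\liminf_{m\to-\infty}f_{m,t}(\theta)$, and define $f^\ast_{m,t}$ and $f_t^\ast$ in the same way from $(Q_\ast,p_\ast)$. The Kullback--Leibler criterion and the pseudo-true set are
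\[
H^\ast(\theta)=E[f_0^\ast-f_0(\theta)],\qquad\Theta_\ast=\operatorname*{arg\,min}_{\theta\in\Theta}H^\ast(\theta).
\]
Lemma~\ref{lem:lik} in the Appendix shows that these lower limits are finite limits and that $H^\ast$ is well defined, with values in $[0,\infty]$.

\begin{assumption}\label{a:compact}
The set $\Theta$ is compact and $H^\ast$ is lower semicontinuous.
\end{assumption}

\begin{assumption}\label{a:ratio}
For each $\beta>0$ there is a $\delta>0$ such that, for all $\theta'\in\Theta$,
\[
E\Bigl[\sup_{\theta\in B(\delta,\theta')}\exp\{f_0(\theta)-f_0(\theta')\}\Bigr]\le1+\beta.
\]
\end{assumption}

\begin{remark}[Discussion of Assumptions \ref{a:compact} and \ref{a:ratio}]
These are Assumptions 3 and 4(i) of PPS. Their proof also uses an envelope for the ratios of densities across regimes (their Assumption 4(ii)) and a decay condition involving that envelope (their Assumption 5). We need neither. $\triangle$
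\end{remark}

\begin{theorem}\label{thm:cons}
Under Assumptions \ref{a:q}--\ref{a:ratio}, $\inf_{\theta\in\Theta_\ast}\|\hat\theta_T-\theta\|\to0$ a.s.
\end{theorem}

\begin{proof}
In Appendix \ref{app:cons}.
\end{proof}

The proof rests on a bound for
\[
d_{m,n}=f_{m,n}-f_{m+1,n},\qquad m\le n-2,
\]
the effect of the observation at date $m$ on the prediction for date $n$. We state it together with the bounds for derivatives that Section~\ref{sec:lan} requires, because they have the same proof.

Given a number $g\ge0$, call a nonnegative, twice continuously differentiable function $F$ on an open set \emph{$g$-regular} if, throughout that set,
\[
\|\nabla F\|\le gF\qquad\text{and}\qquad\|\nabla^2F\|\le g^2F.
\]
Nonnegative constants are $0$-regular, and sums of $g$-regular functions are $g$-regular. By the product rule, a $g$-regular function times a $g'$-regular function is $(g+g')$-regular.

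\begin{theorem}\label{thm:key}
Let Assumption \ref{a:q} hold, and fix $m\le n-2$ and the observations $X_m^n$.
\begin{enumerate}
\item[(i)] For all $\theta\in\Theta$, $|d_{m,n}|\le-\log(1-w_{m,n})$.
\item[(ii)] Suppose that the entries of $Q_t$ and $D_t$ are $g_t$-regular on an open set $B\subseteq\Theta$ for $m<t\le n$, and put $G_{m,n}=6\sum_{t=m+1}^ng_t$. Then, on $B$,
\[
\|\nabla d_{m,n}\|\le4w_{m,n}G_{m,n},\qquad\|\nabla^2d_{m,n}\|\le12w_{m,n}G_{m,n}^2.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In Appendix \ref{app:key}.
\end{proof}

The theorem is deterministic. The bounds in (ii) contain neither $1/\ql$ nor ratios of densities across regimes, which is why no moments of those quantities will be needed.

\section{Asymptotic Distribution Theory}\label{sec:lan}

We now add smoothness and moment conditions near the pseudo-true value.

\begin{assumption}\label{a:smooth}
The set $\Theta_\ast$ is a single point $\ts$, and $\Theta$ contains the open Euclidean ball $B$ with center $\ts$ and some radius $\delta>0$. Almost surely, the entries of $Q_1$ and the diagonal entries of $D_1$ are positive and twice continuously differentiable on $B$.
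\end{assumption}

With $F$ ranging over the entries of $Q_t$ and the diagonal entries of $D_t$, put
\[
g_t=\max_F\sup_{\theta\in B}\bigl(\|\nabla\log F\|+\|\nabla^2\log F\|^{1/2}\bigr).
\]
Each such $F$ is $g_t$-regular on $B$, because
\begin{equation}\label{log}
\nabla\log F=\frac{\nabla F}{F},\qquad\nabla^2\log F=\frac{\nabla^2F}{F}-\frac{\nabla F}{F}\Bigl(\frac{\nabla F}{F}\Bigr)^{\intercal}.
\end{equation}

\begin{assumption}\label{a:mom}
For some $a\ge1$, $E[g_1^{2a}]<\infty$. If $a=1$, there are also $j_0\ge0$ and $c_0>0$ such that $\max_{0\le i\le j_0}\ql(X_i)\ge c_0$ a.s.
\end{assumption}

\begin{remark}[Discussion of Assumptions \ref{a:smooth} and \ref{a:mom}]
Assumptions 6 and 7 of PPS imply Assumption \ref{a:smooth} and $E[g_1^{2a}]<\infty$. (They ask for $2a$ moments of the second derivatives, where we use only $a$.) When $a>1$, we do not need their Assumption~8.

When $a=1$, the exponent $2a/(1-a)$ printed in that assumption is undefined. It stands for the H\"older exponent $2a/(a-1)$ in their proof, so the assumption then says that a power of $\|\prod_{i=0}^j(1-\ql(X_i))\|_{L^\infty}$ is summable in $j$. In that case the product is a.s.\ at most $1/2$ for some $j=j_0$. Hence $\sum_{i=0}^{j_0}\ql(X_i)\ge1/2$, and Assumption \ref{a:mom} holds with $c_0=1/(2j_0+2)$. $\triangle$
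\end{remark}

\begin{theorem}\label{thm:lan}
Let Assumptions \ref{a:q}, \ref{a:drift}, \ref{a:smooth} and \ref{a:mom} hold. Then $\Delta_t=\nabla f_t(\ts)$ and $\xi_t=\nabla^2f_t(\ts)$ exist and form stationary ergodic sequences in $L^2$ and $L^1$, respectively. Moreover, $E[\Delta_1]=0$ and $\Lambda=-E[\xi_1]$ is positive semidefinite. Almost surely, for all $\|v\|\le\delta/2$,
\begin{align*}
\ell_T(\ts+v)-\ell_T(\ts)={}&v^{\intercal}\Bigl(T^{-1}\sum_{t=0}^T\Delta_t+O(T^{-1})\Bigr)\\
&+\tfrac12v^{\intercal}\Bigl(T^{-1}\sum_{t=0}^T\xi_t+O(T^{-1})\Bigr)v+R_T(v),
\end{align*}
where the $O(T^{-1})$ terms do not depend on $v$, and
\begin{equation}\label{rem}
\lim_{r\to0}\ \sup_{T\ge1}E\Bigl[\sup_{0<\|v\|\le r}\|v\|^{-2}|R_T(v)|\Bigr]=0.
\end{equation}
The expansion remains valid if $\xi_t$ is replaced by the negative definite matrix $-\Lambda-(t+1)^{-1}I$ and the second $O(T^{-1})$ by $o(1)$.
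\end{theorem}

\begin{proof}
In Appendix \ref{app:lan}.
\end{proof}

The last sentence of the theorem, together with Markov's inequality applied to (\ref{rem}), gives the statement in PPS, which asks for negative definite matrices. That statement does not make $\Lambda$ invertible, so we assume invertibility explicitly in the next result. Let
\[
\Sigma_T=T^{-1}E\Bigl[\Bigl(\sum_{t=0}^T\Delta_t\Bigr)\Bigl(\sum_{t=0}^T\Delta_t\Bigr)^{\intercal}\Bigr].
\]

\begin{theorem}\label{thm:lin}
Let Assumptions \ref{a:q}--\ref{a:mom} hold and let $\Lambda$ be nonsingular. Then, almost surely,
\begin{equation}\label{lin}
\sqrt T(\hat\theta_T-\ts)=-\{E[\xi_1]+o(1)\}^{-1}T^{-1/2}\sum_{t=0}^T\Delta_t+O\bigl(\sqrt{T^{-1}+T\eta_T}\bigr).
\end{equation}
In particular, the last term is $o(1)$ if $\eta_T=o(T^{-1})$, and it is $o(\sqrt{\tr\Sigma_T})$ if $T^{-1}+T\eta_T=o(\tr\Sigma_T)$.
\end{theorem}

\begin{proof}
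In Appendix \ref{app:lan}.
\end{proof}

Thus, when $\eta_T=o(T^{-1})$, any $\mathcal{N}(0,\Sigma)$ limit for $T^{-1/2}\sum_{t=0}^T\Delta_t$ gives the limit $\mathcal{N}(0,\Lambda^{-1}\Sigma\Lambda^{-1})$ for $\sqrt T(\hat\theta_T-\ts)$. PPS state the representation after division by $\sqrt{\tr\Sigma_T}$. Theorem~\ref{thm:lin} yields that form as long as $\tr\Sigma_T$ does not vanish too quickly, for instance if $\liminf_T\tr\Sigma_T>0$. The following example shows that neither this proviso nor the nonsingularity of $\Lambda$ can be omitted.

\begin{example}[Degenerate Cases]
Take two regimes with all transition probabilities equal to $1/2$. Let the data be independent standard normal vectors, and let the fitted density be the same in both regimes. Both models below satisfy Assumptions 1--8 of PPS, with $\ts=0$.

(a) Fit $X_t\sim\mathcal{N}((\theta_1,\theta_2^3)^{\intercal},I)$ with $\Theta=[-1,1]^2$. Then $\Lambda=\operatorname{diag}(1,0)$ and $\tr\Sigma_T\to1$. The second coordinate of the exact ML estimator is eventually the cube root of a sample mean. It is of order $T^{-1/6}$, so no representation of the form (\ref{lin}) with an invertible limiting matrix can hold.

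(b) Fit $X_t\mid X_{t-1}\sim\mathcal{N}(X_{t-1}+\theta,1)$ with $\Theta=[-1,1]$. Then $\Lambda=1$, $\Delta_t=X_t-X_{t-1}$ and $\Sigma_T=2/T$. The projection on $\Theta$ of $(X_T-X_0)/T+T^{-3/4}$ satisfies (\ref{mle}) with $\eta_T=T^{-3/2}/2$ whenever $|X_T-X_0|\le T$; otherwise use the exact maximizer. For this estimator, $\sqrt{T/\Sigma_T}\,\hat\theta_T\to\infty$ in probability, whereas $(T\Sigma_T)^{-1/2}\sum_{t=0}^T\Delta_t$ is standard normal. $\triangle$
\end{example}

\appendix
\section{Appendix: Proofs}

\subsection{Ergodicity and Stationarity}\label{app:erg}

We use Harris' theorem in the following form \citep[Theorems 1.2 and 3.2]{hm}. Suppose that a Markov kernel $\mathsf P$ satisfies $\mathsf PV\le\gamma_0V+b_0$ for some finite measurable $V\ge0$, $\gamma_0\in(0,1)$ and $b_0\ge0$. Suppose also that, for some $R>2b_0/(1-\gamma_0)$, the measures $\mathsf P(z,\cdot)$ with $V(z)\le R$ dominate a common nonzero measure. Then $\mathsf P$ has a unique invariant law, and $V$ is integrable under it. We also use the fact that a stationary Markov chain with a unique invariant law is ergodic \citep[Chapter 5]{dmps}.

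\begin{proof}[Proof of Lemma \ref{lem:erg}]
Let $\mathcal{F}_t$ be the history of the chain up to date $t$. Given $\mathcal{F}_t$, the law of $X_{t+1}$ is a mixture of the measures $P_\ast(X_t,s,\cdot)$, so it obeys both inequalities of Assumption~\ref{a:drift}. The two-step kernel therefore satisfies the drift condition with $V=\U$, $\gamma_0=\gamma^2$ and $b_0=(1+\gamma)b$, and $2b_0/(1-\gamma_0)=2b/(1-\gamma)<R$. On $\{X_0\in A\}$, for each $s\in\mathbb{S}$,
\[
\Pr(X_2\in\cdot\,,S_2=s\mid\mathcal{F}_0)\ge\lambda\varpi(\cdot)E[\ql(X_1)1_A(X_1)\mid\mathcal{F}_0]\ge\lambda^2\varpi(\cdot)\int_A\ql\,d\varpi,
\]
and the integral is positive. So the two-step kernel has a unique invariant law $\nu$, and $\U$ is $\nu$-integrable. The image of $\nu$ after one step is again invariant for the two-step kernel, and hence equals $\nu$. Thus $\nu$ is the unique invariant law of the chain, and ergodicity follows.

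Next put $c=\lambda\int\varepsilon\,d\varpi>0$, $\kappa=b/c$ and $\rho=(\gamma+\kappa)/(1+\kappa)<1$. Since $\U\ge1$,
\begin{align*}
E[(1-\varepsilon(X_{t+1}))(\U(X_{t+1})+\kappa)\mid\mathcal{F}_t]&\le\gamma\U(X_t)+b1_A(X_t)+\kappa(1-c1_A(X_t))\\
&=\gamma\U(X_t)+\kappa\le\rho(\U(X_t)+\kappa).
\end{align*}
Iterating gives $E[w_{m,n}]\le E[w_{m,n}(\U(X_{n-1})+\kappa)]\le\rho^{n-m-1}E[\U(X_0)+\kappa]$.
\end{proof}

\subsection{Consistency}\label{app:cons}

We first sum the bound in Theorem~\ref{thm:key}(i), whose proof in Appendix~\ref{app:key} uses no other result.

\begin{lemma}\label{lem:lik}
Under Assumptions \ref{a:q} and \ref{a:drift}, the lower limits defining $f_t$ and $f^\ast_t$ are a.s.\ finite limits, and $H^\ast$ is well defined with values in $[0,\infty]$. There is an a.s.\ finite random variable $W_0$ such that
\[
\Bigl|T\ell_T(\theta)-\sum_{t=1}^Tf_t(\theta)\Bigr|\le W_0\qquad\text{for all }T\ge1\text{ and }\theta\in\Theta.
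\]
\end{lemma}

\begin{proof}
There are $j-1$ pairs $m<0<n$ with $n-m=j$. By Lemma~\ref{lem:erg}, $\sum_{m<0<n}w_{m,n}$ has finite mean, and so is finite a.s. As every $w_{m,n}$ is less than one, $W_0=-\sum_{m<0<n}\log(1-w_{m,n})$ is also finite a.s. Now $f_{m,n}-f_{0,n}=\sum_{i=m}^{-1}d_{i,n}$ for $m<0<n$, and Theorem~\ref{thm:key}(i) allows us to let $m\to-\infty$. We obtain
\begin{equation}\label{tel}
f_n=f_{0,n}+\sum_{m<0}d_{m,n}\quad(n\ge1),\qquad\sum_{n=1}^Tf_n-T\ell_T=\sum_{m<0<n\le T}d_{m,n},
\end{equation}
and the last sum is at most $W_0$ in absolute value. Convergence at dates $n\le0$ follows by stationarity.

The same argument applies to $(Q_\ast,p_\ast)$, because $p_\ast(X_{t-1},S_t,X_t)>0$ a.s. Since $\exp f^\ast_{m,0}$ is the true density of $X_0$ given $X_m^{-1}$, we have $E[\exp\{f_{m,0}(\theta)-f^\ast_{m,0}\}]\le1$. By Fatou's lemma, $E[\exp\{f_0(\theta)-f_0^\ast\}]\le1$. The inequality $x\ge1-e^{-x}$ then shows that $f_0^\ast-f_0(\theta)$ has an integrable negative part and a nonnegative mean.
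\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
By Assumption~\ref{a:compact} there is a point $\theta_0\in\Theta_\ast$. If $H^\ast(\theta_0)=\infty$, then $\Theta_\ast=\Theta$ and there is nothing to prove. Otherwise fix $r>0$, and let $K$ be the compact set of points of $\Theta$ at distance at least $r$ from $\Theta_\ast$, which we may assume to be nonempty. By lower semicontinuity, $H^\ast\ge H^\ast(\theta_0)+2\beta$ on $K$ for some $\beta>0$.

Take $\delta$ from Assumption~\ref{a:ratio} and cover $K$ by finitely many balls $B_j=B(\delta,\theta_j)$ with $\theta_j\in K$. Put $U_{j,t}=\sup_{\theta\in B_j}\exp\{f_t(\theta)-f_t(\theta_j)\}$. By Lemma~\ref{lem:lik} and $\log x\le x-1$,
\[
\sup_{B_j}\ell_T-\ell_T(\theta_0)\le\frac1T\sum_{t=1}^T\Bigl\{[f_t^\ast-f_t(\theta_0)]-[f_t^\ast-f_t(\theta_j)]+[U_{j,t}-1]\Bigr\}+\frac{2W_0}{T}.
\]
Each bracket is a fixed function of $X_{-\infty}^t$. By the ergodic theorem (with truncation if $H^\ast(\theta_j)=\infty$), the right side converges a.s.\ to a limit that is at most $H^\ast(\theta_0)-H^\ast(\theta_j)+\beta\le-\beta$. Since $\eta_T\to0$, (\ref{mle}) implies that, a.s., $\hat\theta_T\notin K$ for all large $T$. Now let $r\to0$ along a sequence.
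\end{proof}

\subsection{The Two-Copy Bound}\label{app:key}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Write $w=w_{m,n}$ and $G=G_{m,n}$. By definition,
\[
d_{m,n}=\log N-\log N',\qquad N=L_{m,n}L_{m+1,n-1},\qquad N'=L_{m,n-1}L_{m+1,n}.
\]
Put $u=(\nu_mQ_{m+1}D_{m+1})\otimes\nu_{m+1}$, $z=D_n\one$ and $M=Q_{m+2}D_{m+2}\cdots Q_{n-1}D_{n-1}Q_n$, with $M=Q_n$ if $n=m+2$. Since $Q_n\one=\one$,
\[
N=u(M\otimes M)(z\otimes\one),\qquad N'=u(M\otimes M)(\one\otimes z).
\]
The matrix $M\otimes M$ is an alternating product of factors $Q_t\otimes Q_t$ and $D_t\otimes D_t$. Let $J$ be the matrix of ones, put $\varepsilon_t=\varepsilon(X_{t-1})$, and split
\[
Q_t\otimes Q_t=\varepsilon_tJ+\Gamma_t.
\]
The entries of $Q_t\otimes Q_t$ lie in $[2\varepsilon_t,1]$. Hence, entry by entry,
\begin{equation}\label{split}
\tfrac12\,Q_t\otimes Q_t\le\Gamma_t\le(1-\varepsilon_t)\,Q_t\otimes Q_t.
\end{equation}
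Multiply out and write $M\otimes M=M_0+M_1$, where $M_0$ is the product that takes $\Gamma_t$ at every date and $M_1$ is the sum of the products containing at least one $J$. Both are nonnegative, and $M_0\le w\,M\otimes M$ by (\ref{split}).

Let $\Pi$ be the permutation matrix that exchanges the two copies: $\Pi(x\otimes y)=y\otimes x$. It commutes with $Q_t\otimes Q_t$, $D_t\otimes D_t$ and $J$, hence with $\Gamma_t$, and $J\Pi=J$. In each term of $M_1\Pi$ we can therefore move $\Pi$ to the left until a factor $J$ absorbs it. So $M_1\Pi=M_1$, and $M_1$ contributes the same amount $Z\ge0$ to $N$ and to $N'$. Writing $Y$ and $Y'$ for the contributions of $M_0$, we have
\begin{equation}\label{common}
N=Z+Y,\qquad N'=Z+Y',\qquad0\le Y\le wN,\qquad0\le Y'\le wN'.
\end{equation}

\medskip\noindent\textsc{Part (i).} By (\ref{common}), both $Z/N$ and $Z/N'$ lie in $[1-w,1]$. Hence $|\log(N/N')|\le-\log(1-w)$.

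\medskip\noindent\textsc{Part (ii).} The entries of $Q_t\otimes Q_t$ are $2g_t$-regular. Those of $\Gamma_t$ have the same derivatives and, by (\ref{split}), are at least half as large, so they are $4g_t$-regular. Each of $Z$, $Y$ and $Y'$ is a sum of products with nonnegative constant coefficients, in which date $t$ supplies at most one entry of $\Gamma_t$ or $Q_t$ and at most two entries of $D_t$. Thus $Z$, $Y$, $Y'$, $N$ and $N'$ are all $G$-regular. For $k=1,2$,
\[
\Bigl\|\frac{\nabla^kN}{N}-\frac{\nabla^kZ}{Z}\Bigr\|=\frac1N\Bigl\|\nabla^kY-Y\frac{\nabla^kZ}{Z}\Bigr\|\le\frac{2YG^k}{N}\le2wG^k.
\]
The same bound holds for $N'$, so
\[
\Bigl\|\frac{\nabla^kN}{N}-\frac{\nabla^kN'}{N'}\Bigr\|\le4wG^k.
\]
For $k=1$ this is the bound on $\nabla d_{m,n}$. For the Hessian, (\ref{log}) and the inequality $\|xx^{\intercal}-yy^{\intercal}\|\le(\|x\|+\|y\|)\|x-y\|$ give $\|\nabla^2d_{m,n}\|\le4wG^2+2G\cdot4wG=12wG^2$.
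\end{proof}

\subsection{Asymptotic Distribution Theory}\label{app:lan}

We now sum the bounds in Theorem~\ref{thm:key}(ii) in the same way.

\begin{lemma}\label{lem:der}
Under the assumptions of Theorem \ref{thm:lan}, $f_t$ is a.s.\ twice continuously differentiable on $B$, with $\sup_B\|\nabla f_t\|\in L^2$ and $\sup_B\|\nabla^2f_t\|\in L^1$. There are $W_1\in L^2$ and $W_2\in L^1$ such that
\begin{equation}\label{der}
\sup_{T\ge1}\ \sup_B\Bigl\|T\nabla^k\ell_T-\sum_{t=1}^T\nabla^kf_t\Bigr\|\le W_k,\qquad k=1,2.
\end{equation}
\end{lemma}

\begin{proof}
Let $j=n-m$, so that $\|G_{m,n}\|_{L^{2a}}\le6j\|g_1\|_{L^{2a}}$. If $a>1$, H\"older's inequality and $w_{m,n}\le1$ give $E[w_{m,n}G_{m,n}^2]\le(E[w_{m,n}])^{1-1/a}\|G_{m,n}\|_{L^{2a}}^2$, and Lemma~\ref{lem:erg} applies. If $a=1$, Assumption~\ref{a:mom} gives $w_{m,n}\le(1-c_0^2/2)^{\lfloor(j-1)/(j_0+1)\rfloor}$ a.s. In either case, for some $\rho_1\in(0,1)$,
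\[
\|w_{m,n}G_{m,n}\|_{L^2}^2\le E[w_{m,n}G_{m,n}^2]\le Cj^2\rho_1^j.
\]
Consequently,
\[
W_1=4\sum_{m<0<n}w_{m,n}G_{m,n}\in L^2,\qquad W_2=12\sum_{m<0<n}w_{m,n}G_{m,n}^2\in L^1.
\]
By Theorem~\ref{thm:key}, the series in (\ref{tel}) converge uniformly on $B$ together with their first two termwise derivatives. This proves the smoothness of $f_t$ and (\ref{der}). Finally, $L_{0,1}$ is $2g_1$-regular, so (\ref{log}) and (\ref{tel}) give $\|\nabla f_1\|\le2g_1+W_1$ and $\|\nabla^2f_1\|\le8g_1^2+W_2$ on $B$. Stationarity extends the conclusions about $f_1$ to every date.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lan}]
Existence and integrability of $\Delta_t$ and $\xi_t$ follow from Lemma~\ref{lem:der}. Both are fixed functions of $X_{-\infty}^t$, hence stationary and ergodic. As $\ts$ is the only minimizer of $H^\ast$, the value $H^\ast(\ts)$ is finite, and $H^\ast(\theta)-H^\ast(\ts)=-E[f_1(\theta)-f_1(\ts)]$ on $B$. Lemma~\ref{lem:der} allows us to differentiate twice under the expectation. The first- and second-order conditions for an interior minimum then show that $E[\Delta_1]=0$ and that $\Lambda$ is positive semidefinite.

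For $r\le\delta/2$, put
\[
\omega_T(r)=\sup_{\|v\|\le r}\|\nabla^2\ell_T(\ts+v)-\nabla^2\ell_T(\ts)\|,\qquad\mu_t(r)=\sup_{\|v\|\le r}\|\nabla^2f_t(\ts+v)-\xi_t\|.
\]
Taylor's formula gives
\[
\ell_T(\ts+v)-\ell_T(\ts)=v^{\intercal}\nabla\ell_T(\ts)+\tfrac12v^{\intercal}\nabla^2\ell_T(\ts)v+R_T(v),\qquad|R_T(v)|\le\tfrac12\|v\|^2\omega_T(\|v\|).
\]
By (\ref{der}) this is the stated expansion, the terms with $t=0$ being absorbed in $O(T^{-1})$. Also by (\ref{der}),
\begin{equation}\label{mod}
\omega_T(r)\le T^{-1}\sum_{t=1}^T\mu_t(r)+2W_2/T.
\end{equation}
As $r\to0$, dominated convergence gives $E[\mu_1(r)]\to0$, and $E[\omega_T(r)]\to0$ for each fixed $T$. Using the latter for $T<T_0$ and (\ref{mod}) for $T\ge T_0$, we get $\limsup_{r\to0}\sup_TE[\omega_T(r)]\le2E[W_2]/T_0$ for every $T_0$. This proves (\ref{rem}). The last assertion holds because the averages of $\xi_t$ and of $-\Lambda-(t+1)^{-1}I$ both converge a.s.\ to $-\Lambda$.
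\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
All statements in this proof hold almost surely. By (\ref{der}), (\ref{mod}) and the ergodic theorem,
\begin{equation}\label{lims}
\nabla\ell_T(\ts)\to0,\qquad\nabla^2\ell_T(\ts)\to-\Lambda,\qquad\lim_{r\to0}\limsup_{T\to\infty}\omega_T(r)=0.
\end{equation}
Since $\Lambda$ is positive definite, there are $\alpha>0$ and a closed ball $\bar B\subset B$ of positive radius around $\ts$ on which all eigenvalues of $-\nabla^2\ell_T$ are at least $\alpha$, for all large $T$. Let $\tilde\theta_T$ maximize $\ell_T$ over $\bar B$. Then
\[
0\le\ell_T(\tilde\theta_T)-\ell_T(\ts)\le\|\nabla\ell_T(\ts)\|\,\|\tilde\theta_T-\ts\|-\tfrac{\alpha}{2}\|\tilde\theta_T-\ts\|^2,
\]
so $\tilde\theta_T\to\ts$. For large $T$ it is therefore interior to $\bar B$, and (\ref{lims}) gives
\begin{equation}\label{foc}
0=\nabla\ell_T(\tilde\theta_T)=\nabla\ell_T(\ts)-\{\Lambda+o(1)\}(\tilde\theta_T-\ts).
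\end{equation}
By Theorem~\ref{thm:cons}, $\hat\theta_T\in\bar B$ for large $T$, and then
\[
\tfrac{\alpha}{2}\|\hat\theta_T-\tilde\theta_T\|^2\le\ell_T(\tilde\theta_T)-\ell_T(\hat\theta_T)\le\eta_T.
\]
Combining this with (\ref{foc}) and $\nabla\ell_T(\ts)=T^{-1}\sum_{t=0}^T\Delta_t+O(T^{-1})$ proves (\ref{lin}).
\end{proof}

\end{document}
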